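\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\so}{\mathcal S_0}
\newcommand{\Om}{\varOmega}
\newcommand{\ka}{\kappa}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\nnorm}[1]{|\mspace{-2mu}|\mspace{-2mu}|#1|\mspace{-2mu}|\mspace{-2mu}|}
\newcommand{\spd}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Prescribed scalar curvature]{A short existence proof for hypersurfaces of
prescribed scalar curvature in Lorentzian manifolds}
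\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerhardt's theorem on closed space-like hypersurfaces of prescribed scalar curvature
between two barriers is deduced from two short maximum principle estimates and a
linear homotopy of the right-hand side.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $N$ be a smooth, connected, globally hyperbolic Lorentzian manifold of dimension
$n+1\ge3$ with a compact Cauchy hypersurface $\so$. By the Gau{\ss} equation,
prescribing the scalar curvature of a closed space-like hypersurface $M\subset N$
leads to an equation
\begin{equation}\label{E:main}
F_{|_M}=f(x,\nu),\qquad F=H_2=\sum_{i<j}\ka_i\ka_j,
\end{equation}
in which $\nu$ is the past directed unit normal and the $\ka_i$ are the corresponding
principal curvatures.

Gerhardt \cite{G03} solved \eqref{E:main} in the presence of barriers. He regularizes
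$F$, truncates $f$, solves the modified problem by a curvature flow, and removes the
modifications with a second set of $C^1$- and $C^2$-estimates. The last of these rests
on a long algebraic computation of Bayard \cite{Bay}. Enz \cite{Enz} avoided the
regularization by means of the curvature estimates of \cite{SUW,G08}. His proof still
uses a flow, quotes two lemmata of \cite{G03} in the gradient estimate, and asks for
two more derivatives of the data. We give a purely elliptic proof under the original
assumptions, which are as follows.

The set $\Om\subset N$ is open, connected and precompact. Its boundary has two
components $M_1$ and $M_2$, which are achronal space-like hypersurfaces of class
$C^{4,\alpha}$, $0<\alpha<1$, with $M_1$ in the past of $M_2$. The function $f$ is
defined and of class $C^{2,\alpha}$ on the past directed time-like vectors over
$\bar\Om$, and for unit vectors $\nu$ it satisfies
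\begin{equation}\label{E:f}
f\ge c_1>0,\qquad \nnorm{d_xf}\le c_2(1+\nnorm\nu^2),\qquad
\nnorm{d_\nu f}\le c_3(1+\nnorm\nu).
\end{equation}
Here $\nnorm\cdot$ is the norm of a Riemannian metric on $N$. We take $d_xf$
covariantly. The coordinate derivative differs from it by
$O(\nnorm\nu\,\nnorm{d_\nu f})$ and gives the same conditions.

\begin{defn}
A space-like hypersurface is \emph{admissible} at a point if its principal curvatures
there lie in $\varGamma_2$, the component of $\{H_2>0\}$ containing the positive cone.
We call $M_2$ an \emph{upper barrier} if it is admissible everywhere and
$F_{|_{M_2}}\ge f$. We call $M_1$ a \emph{lower barrier} if $F_{|_{M_1}}\le f$ at
those points, if any, where it is admissible. A function $\chi\in C^2(\bar\Om)$ is
\emph{strictly convex} if $\bar\nabla^2\chi\ge c_0\,\bar g$ for some $c_0>0$, where
$\bar g$ and $\bar\nabla$ are the metric and the connection of $N$.
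\end{defn}

\begin{thm}[Gerhardt]\label{T:main}
Suppose that $M_1$ is a lower barrier, that $M_2$ is an upper barrier, and that
$\bar\Om$ carries a strictly convex function $\chi$. Then some admissible graph
$M\subset\bar\Om$ over $\so$, of class $C^{4,\alpha}$, solves \eqref{E:main}.
\end{thm}

The proof is short for three reasons.

First, $M_2$ is a level set of an explicit time function on $\bar\Om$. This yields a
right-hand side $f_0$ that has the same barriers as $f$ and for which there is exactly
one solution. We pass from $f_0$ to $f$ along a straight line. No flow, regularization
or truncation occurs, and each a priori estimate is needed only once.

Second, the gradient estimate works with the plain test function $\log v-\lambda u$,
and its ambient curvature term is bounded by a $2\times2$ Gram determinant.

Third, the curvature estimate needs only the Schwarz inequality and the elementary
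inequality \eqref{E:alg2}. The latter removes the distinction between large and small
negative principal curvatures made in \cite{G03,G08,Enz,SX}.

\begin{rem}
Several ideas are borrowed. The test function $\log v-\lambda u$ is the one Bartnik
\cite{Bar} used for the mean curvature. That some principal curvature is negative and
of order $v$ at the maximum of such a function is exploited in
\cite[Section~8]{G03}; see \cite{Bay} for gradient estimates in Minkowski space.
Inequalities like \eqref{E:alg1} are familiar from boundary estimates, cf.\
\cite{Guan}. The test function $\log\ka_n+\mu\chi$ is that of \cite{Enz}, and the use
of the mixed third derivatives to absorb its gradient term goes back to
\cite{Urb,SUW}. For Riemannian space forms see \cite{GRW,SX}. Degree arguments are
common in curvature problems, cf.\ \cite{BKL} for de Sitter space, and
Lemma~\ref{L:cont} is a form of Smale's degree modulo two \cite{Sm}.

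None of the results of these papers is assumed. Beyond basic geometry and calculus we
use only Schauder theory, the Evans--Krylov theorem and Sard's theorem.
\end{rem}

Section~\ref{S:1} contains the algebra and Section~\ref{S:2} the geometric formulas.
The function $f_0$ is constructed in Section~\ref{S:3}. Sections~\ref{S:4}
and~\ref{S:5} give the a priori estimates, and Section~\ref{S:6} completes the proof.

\section{Curvature functions}\label{S:1}

Let $A$ be a symmetric matrix with eigenvalues $\ka_1\le\dots\le\ka_n$; this ordering
is kept throughout. With $H=\sum\ka_i$ and $\abs A^2=\sum\ka_i^2$ we have
\begin{equation}\label{E:F}
2F=H^2-\abs A^2,\qquad \varGamma_2=\{H>\abs A\},\qquad
F_i:=\frac{\partial F}{\partial\ka_i}=H-\ka_i .
\end{equation}
Hence, in $\varGamma_2$,
\begin{equation}\label{E:basic}
F_1\ge\dots\ge F_n>0,\qquad \sum_iF_i=(n-1)H,\qquad \sum_iF_i\ka_i=2F .
\end{equation}
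If $A$ is admissible and $B\ge0$, then $\tr B\ge\abs B$. So $A+B$ is admissible, and
\begin{equation}\label{E:mono}
F(A+B)=F(A)+\bigl(H\tr B-\tr(AB)\bigr)+F(B)\ge F(A).
\end{equation}
We abbreviate $Q=\sum_iF_i\ka_i^2$.

\begin{lem}
In $\varGamma_2$ we have
\begin{align}
Q&\ge\tfrac n{n-1}F_1\ka_1^2&&\text{if }\ka_1\le0,\label{E:alg1}\\
F_i&\le3F_n+\tfrac32\ka_n&&\text{for }i<n.\label{E:alg2}
\end{align}
\end{lem}

\begin{proof}
If $\ka_1\le0$, then $F_1\abs{\ka_1}\le\sum_{i>1}F_i\ka_i$ by \eqref{E:basic}. The
Schwarz inequality gives $F_1^2\ka_1^2\le(n-1)F_1(Q-F_1\ka_1^2)$, which is
\eqref{E:alg1}. For $i<n$,
\[
\ka_i^2\le H^2-\ka_n^2=F_n(F_n+2\ka_n)\le\bigl(2F_n+\tfrac12\ka_n\bigr)^2 ,
\]
and \eqref{E:alg2} follows from $F_i=F_n+\ka_n-\ka_i$.
\end{proof}

\section{Notations and preliminary results}\label{S:2}

As usual, cf.\ \cite{BS}, we write $N=\R\times\so$ with
\[
\bar g=e^{2\psi}\{-dt^2+\sigma_{ij}(t,x)\,dx^idx^j\},
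\]
where $t$ increases to the future. All Riemannian metrics are equivalent over
$\bar\Om$, so we may let $\nnorm\cdot$ be the norm of $\bar g+2e^{2\psi}dt^2$.

The projection of the compact hypersurface $M_i$ to $\so$ is a local diffeomorphism,
and it is injective by achronality. Hence $M_1=\graph u_-$ and $M_2=\graph u_+$ with
$u_\pm\in C^{4,\alpha}(\so)$ and $u_-<u_+$, and $\Om=\{u_-<t<u_+\}$.

Let $M=\graph u$ be space-like; we identify $u$ with $t_{|_M}$. Gradient and norm in
the induced metric are written $D$ and $\norm\cdot$. Indices refer to an orthonormal
tangent frame $e_1,\dots,e_n$. Covariant derivatives on $M$ are denoted by indices,
after a semicolon where confusion is possible, and $\partial$ denotes coordinate
derivatives on $\so$. The second fundamental form $A=(h_{ij})$ is given by
$\bar\nabla_{e_i}\nu=\sum_jh_{ij}e_j$, so that $\bar\nabla_{e_i}e_j$ has normal part
$h_{ij}\nu$. The restriction to $M$ of a function $\phi$ on $N$ therefore satisfies
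\begin{equation}\label{E:hess}
\phi_{ij}=\bar\nabla^2\phi(e_i,e_j)+h_{ij}\,d\phi(\nu).
\end{equation}
The equations of Codazzi and Gau{\ss} are
\begin{align}
h_{ij;k}-h_{ik;j}&=\bar R(\nu,e_i,e_j,e_k),\label{E:cod}\\
R_{ijkl}&=-(h_{ik}h_{jl}-h_{il}h_{jk})+\bar R(e_i,e_j,e_k,e_l).\label{E:gauss}
\end{align}
Applying \eqref{E:hess} to $\phi=t-u(x)$, which vanishes on $M$, we find that the
second fundamental form has the coordinate components
\begin{equation}\label{E:graph}
-b\,\partial_i\partial_ju+B_{ij},\qquad b>0 .
\end{equation}
Here $b$ and $B_{ij}$, like $\nu$ and the induced metric, are smooth functions of
$(x,u,\partial u)$. Together with \eqref{E:mono} this proves

\begin{lem}\label{L:comp}
Let two space-like local graphs $M^-$ and $M^+$ of class $C^2$ touch at $p$, with
$M^-$ on the past side of $M^+$. If $M^+$ is admissible at $p$, then so is $M^-$, and
$F_{|_{M^-}}\ge F_{|_{M^+}}$ at $p$.
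\end{lem}

The slope of $M$ is measured by
\begin{equation}\label{E:v}
v=-dt(\nu)=e^{-\psi}(1-\sigma^{ij}\partial_iu\,\partial_ju)^{-1/2},
\qquad v^2=\norm{Du}^2+e^{-2\psi}.
\end{equation}
In $\bar\Om$ the function $v$ has a fixed positive lower bound. The letter $c$ and the
symbol $O(\cdot)$ stand for bounds that depend on the data, but neither on $M$ nor on
the parameters $\lambda$ and $\mu$ used below.

\begin{lem}\label{L:frame}
Let $M\subset\bar\Om$ and put $e_0=\nu$. Then $\nnorm{e_a}\le cv$ for $0\le a\le n$,
so a fixed tensor of order $k$ on $N$ has components $O(v^k)$ in this frame. The
components of $\bar R$ are $O(v^2)$.
\end{lem}

\begin{proof}
Put $\epsilon_a=\bar g(e_a,e_a)=\pm1$ and $p_a=\sqrt2\,e^\psi dt(e_a)$. Then
$p_a=O(v)$ by \eqref{E:v}, and $\nnorm{e_a}^2=\epsilon_a+p_a^2$. For $a\ne b$,
\[
\nnorm{e_a\wedge e_b}^2=(\epsilon_a+p_a^2)(\epsilon_b+p_b^2)-p_a^2p_b^2\le cv^2 .
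\]
The last claim follows because $\bar R$ is a bilinear form on bivectors.
\end{proof}

When computing at a point of an admissible hypersurface, we choose the frame such that,
at this point, $h_{ij}=\ka_i\delta_{ij}$ and the covariant derivatives of the $e_i$ in
$M$ vanish. We then put $L\phi=\sum_iF_i\phi_{ii}$, so that $L\phi\le0$ at a maximum
of $\phi$. On a solution of \eqref{E:main} we regard $f(x,\nu(x))$ as a function on
$M$. Differentiating the equation gives
\begin{equation}\label{E:df}
\sum_iF_ih_{ii;k}=f_{;k}=d_xf(e_k)+\ka_k\,d_\nu f(e_k).
\end{equation}

\section{An auxiliary curvature problem}\label{S:3}

\begin{prop}\label{P:aux}
There is a positive function $f_0\in C^{2,\alpha}(\bar\Om)$ with the following
properties.
\begin{enumerate}
\item[(i)] $F_{|_{M_1}}<f_0$ on $M_1$, and $F_{|_{M_2}}>f_0$ on $M_2$.
\item[(ii)] Exactly one admissible $C^2$ graph in $\Om$ solves $F=f_0$.
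\item[(iii)] The linearization $P$ of $u\mapsto(F-f_0)_{|_{\graph u}}$ at this
solution has trivial kernel.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\tau=e^{-\varLambda t}(t-u_+(x))$ with $\varLambda>0$. This function vanishes on
$M_2$ and is negative in the rest of $\bar\Om$, and
\[
e^{\varLambda t}d\tau=\bigl(1+\varLambda(u_+-t)\bigr)dt-du_+ .
\]
Since $M_2$ is space-like, $d\tau$ is time-like in a neighbourhood of $M_2$ in
$\bar\Om$ that does not depend on $\varLambda$. We fix $\varLambda$ so large that it
is time-like in all of $\bar\Om$. As $\partial_t\tau>0$, the level sets of $\tau$ are
locally space-like graphs. Let $\varPhi(p)$ be the value at $p$ of the polynomial $F$
for the level set through $p$, admissible or not. Then
$\varPhi\in C^{2,\alpha}(\bar\Om)$, and we define
\begin{equation}\label{E:f0}
f_0=\varPhi-K(\tau+\delta).
\end{equation}

Since $\varPhi>0$ near $M_2$, we can choose $K>0$ such that $\varPhi-K\tau$ is
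positive in $\bar\Om$ and exceeds $F_{|_{M_1}}$ on $M_1$. We then take $\delta>0$ so
small that $f_0$ also has these two properties, that $\tau<-\delta$ on $M_1$, and that
the level sets are admissible in $\bar\Om\cap\{\tau\ge-\delta\}$. On $M_2$ we have
$f_0=F_{|_{M_2}}-K\delta$, so (i) holds.

For $r$ near $-\delta$ the set $\Om\cap\{\tau=r\}$ is the graph of a function $z_r$ on
$\so$, of class $C^{4,\alpha}$ in $(r,x)$, and
\begin{equation}\label{E:level}
(F-f_0)_{|_{\graph z_r}}=K(r+\delta).
\end{equation}
Thus $\graph z_{-\delta}$ is an admissible solution. Let $M$ be any admissible
solution. At a minimum of $\tau_{|_M}$ a level set touches $M$ from the past, and
Lemma~\ref{L:comp} gives $\varPhi\ge f_0$. Hence $\tau\ge-\delta$ on $M$. At a maximum
of $\tau_{|_M}$, therefore, an admissible level set touches $M$ from the future, and
$f_0\ge\varPhi$. Hence $\tau\le-\delta$ on $M$, and (ii) follows.

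Differentiating \eqref{E:level} at $r=-\delta$ gives $P\zeta=K$ for
$\zeta=\partial_rz_r>0$. By \eqref{E:basic} and \eqref{E:graph}, the principal part of
$P$ is $-a^{ij}\partial_i\partial_j$ with $(a^{ij})>0$. Suppose that $P\phi=0$ and
$\phi\not\equiv0$. After a change of sign, $m=\max(\phi/\zeta)>0$. The non-negative
function $m\zeta-\phi$ has a zero, and there $0\ge P(m\zeta-\phi)=mK$, a
contradiction.
\end{proof}

\section{\texorpdfstring{$C^1$}{C1}-estimates}\label{S:4}

\begin{prop}\label{P:C1}
Let $M=\graph u\subset\bar\Om$ be an admissible $C^3$ solution of \eqref{E:main},
where $f$ satisfies \eqref{E:f}. Then $v\le c(\Om,c_2,c_3)$.
\end{prop}

\begin{proof}
Let $S=\bar\nabla^2t$. From \eqref{E:hess} and the definition of $v$ we obtain
\begin{equation}\label{E:uv}
u_{ij}=S(e_i,e_j)-vh_{ij},\qquad v_i=-S(\nu,e_i)-\sum_kh_{ik}u_k .
\end{equation}
Differentiating once more, and using \eqref{E:cod} and Lemma~\ref{L:frame}, we get
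\begin{align*}
v_{ii}&=v\ka_i^2-\sum_kh_{ik;i}u_k-\ka_i\bigl(2S(e_i,e_i)+S(\nu,\nu)\bigr)
-(\bar\nabla_{e_i}S)(\nu,e_i)\\
&\ge v\ka_i^2-\sum_kh_{ii;k}u_k-cv^2\abs{\ka_i}-cv^3\\
&\ge\bigl(1-\tfrac1{2n}\bigr)v\ka_i^2-\sum_kh_{ii;k}u_k-cv^3 .
\end{align*}
In view of \eqref{E:basic}, \eqref{E:df} and $f>0$, it follows that
\begin{equation}\label{E:Lv}
Lv\ge\bigl(1-\tfrac1{2n}\bigr)vQ-\spd{Df}{Du}-cv^3F_1,\qquad Lu\le cv^2F_1 .
\end{equation}

Consider a maximum point of $w=\log v-\lambda u$, where $\lambda\ge1$ is large, and
suppose that $\norm{Du}\ge v/2$ there. Since $Dv=\lambda v\,Du$, \eqref{E:uv} gives
\[
\norm{A\,Du+\lambda v\,Du}\le cv^2 .
\]
Taking the inner product with $Du$, we conclude
\begin{equation}\label{E:k1}
\ka_1\le-(\lambda-c)v\le-v,\qquad\text{and hence}\qquad F_1=H-\ka_1\ge v .
\end{equation}
Moreover, by \eqref{E:f}, \eqref{E:df} and Lemma~\ref{L:frame},
\[
\abs{\spd{Df}{Du}}\le cv^3\norm{Du}+cv^2\norm{A\,Du}\le c\lambda v^4
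\le c\lambda v^3F_1 .
\]
Now \eqref{E:Lv}, \eqref{E:alg1} and \eqref{E:k1} yield
\begin{align*}
0\ge Lw&=\frac{Lv}v-\lambda^2\sum_iF_iu_i^2-\lambda Lu\\
&\ge\bigl(1-\tfrac1{2n}\bigr)Q-(\lambda^2+c\lambda)v^2F_1\\
&\ge\Bigl[\tfrac{2n-1}{2n-2}(\lambda-c)^2-\lambda^2-c\lambda\Bigr]v^2F_1 .
\end{align*}
We fix $\lambda$ so large that the bracket is positive and obtain a contradiction.
So $\norm{Du}<v/2$ at the maximum point, where \eqref{E:v} then gives
$v\le2e^{-\psi}$. As $t$ is bounded on $\bar\Om$, this bounds $w$, and hence $v$, on
$M$.
\end{proof}

\section{\texorpdfstring{$C^2$}{C2}-estimates}\label{S:5}

By Proposition~\ref{P:C1}, the pairs $(x,\nu)$ of all admissible solutions lie in a
fixed compact set. Constants may now depend on the $C^2$-norm of $f$ on this set, on
$c_1$, and on $\chi$.

\begin{prop}\label{P:C2}
Let $M$ be as in Proposition~\ref{P:C1} and of class $C^4$, and let
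$\chi\in C^2(\bar\Om)$ be strictly convex. Then $\abs A\le c$.
\end{prop}

\begin{proof}
We have $\abs A<H\le n\ka_n$ and $H^2\ge2c_1$. So it suffices to bound $\ka_n$, and
constants as well as the $\ka_i$ and $F_i$ are $O(\ka_n)$. We first show that at every
point
\begin{equation}\label{E:Lh}
\sum_iF_ih_{nn;ii}\ge\ka_nQ+\frac32\sum_{i<n}h_{nn;i}^2
-c\sum_i\abs{h_{nn;i}}-c\ka_n^2 .
\end{equation}

Differentiating $H^2-\abs A^2=2f$ once and twice in the direction $e_n$ gives
\begin{align}
HH_{;n}&=\sum_i\ka_ih_{ii;n}+f_{;n},\label{E:d1}\\
\sum_iF_ih_{ii;nn}&=f_{;nn}+\sum_{i,j}h_{ij;n}^2-H_{;n}^2 .\label{E:d2}
\end{align}
The vector $(\ka_1,\dots,\ka_n,\sqrt{2f})$ has length $H$, so \eqref{E:d1} and the
Schwarz inequality imply $H_{;n}^2\le\sum_ih_{ii;n}^2+f_{;n}^2/(2f)$. Inserting this
in \eqref{E:d2}, we obtain
\begin{equation}\label{E:d3}
\sum_iF_ih_{ii;nn}\ge f_{;nn}-\frac{f_{;n}^2}{2f}+2\sum_{i<n}h_{ni;n}^2 .
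\end{equation}
By \eqref{E:cod}, $h_{ni;n}=h_{nn;i}+O(1)$, whence
$2h_{ni;n}^2\ge\frac32h_{nn;i}^2-c$. The chain rule gives
\[
f_{;n}=O(\ka_n),\qquad f_{;nn}=\sum_ih_{ni;n}\,d_\nu f(e_i)+O(\ka_n^2).
\]
Finally, the derivative of \eqref{E:cod}, the Ricci identity and \eqref{E:gauss} show
that
\[
h_{nn;ii}-h_{ii;nn}=h_{ni;ni}-h_{ni;in}+O(\ka_n)
=\ka_i\ka_n(\ka_i-\ka_n)+O(\ka_n).
\]
Multiplied by $F_i$ and summed, the right-hand side becomes
$\ka_nQ-2f\ka_n^2+O(\ka_n^2)$. Together with \eqref{E:d3} this proves \eqref{E:Lh}.

Now let $p$ be a maximum point of the continuous function $w=\log\ka_n+\mu\chi$, where
$\mu>0$. For the frame chosen at $p$, the function $h_{nn}$ is at most $\ka_n$, with
equality at $p$. Its derivatives at $p$ are $h_{nn;i}$ and $h_{nn;ii}$, because $e_n$
is a unit field that at $p$ is an eigenvector and has vanishing derivative. Thus
$\log h_{nn}+\mu\chi$ has a local maximum at $p$, and $h_{nn;i}=-\mu\ka_n\chi_i$
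there. By \eqref{E:hess} and \eqref{E:basic},
\[
L\chi\ge c_0(n-1)H+2f\,d\chi(\nu)\ge c_0\ka_n-c .
\]
Using first \eqref{E:Lh}, and then \eqref{E:alg2} and $Q\ge F_n\ka_n^2$, we find at
$p$
\begin{align*}
0&\ge\ka_n^{-1}\sum_iF_ih_{nn;ii}-\mu^2\sum_iF_i\chi_i^2+\mu L\chi\\
&\ge Q-\mu^2\Bigl(F_n\chi_n^2+\sum_{i<n}\bigl(F_i-\tfrac32\ka_n\bigr)\chi_i^2\Bigr)
+(\mu c_0-c)\ka_n-c\mu\\
&\ge F_n\bigl(\ka_n^2-3\mu^2\norm{D\chi}^2\bigr)+(\mu c_0-c)\ka_n-c\mu .
\end{align*}
Choose $\mu$ such that $\mu c_0-c=1$. Then
$\ka_n(p)\le\mu\max(\sqrt3\,\norm{D\chi},c)$. This bounds $w$, and hence $\ka_n$, on
$M$.
\end{proof}

\section{Existence of a solution}\label{S:6}

We use the following standard continuation principle, and include its proof.

\begin{lem}\label{L:cont}
Let $X,Y$ be Banach spaces, $U\subset X$ open, and $G\colon\R\times U\to Y$ a $C^2$
map such that $D_uG$ is everywhere Fredholm of index zero. Assume that
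\[
Z=\{(s,u)\in[0,1]\times U: G(s,u)=0\}
\]
is compact, that $G(0,\cdot)$ has exactly one zero $u_0$, and that $D_uG(0,u_0)$ is
injective. Then $G(1,\cdot)$ has a zero.
\end{lem}

\begin{proof}
Suppose not. Let $U_0$ be an open neighbourhood of $u_0$ that $G(0,\cdot)$ maps
diffeomorphically onto a neighbourhood of $0$. Since $Z$ is compact and surjectivity
is an open condition, there are a finite dimensional subspace $E\subset Y$ and an open
set $V$ with $Z\subset V\subset\{s<1\}$ on which $E+\operatorname{im}D_uG=Y$. We may
assume that $V\cap\{s=0\}\subset\{0\}\times U_0$. By the implicit function theorem,
$W=V\cap G^{-1}(E)$ is a $C^2$ manifold of dimension $\dim E+1$.

Let $W'$ be a precompact open neighbourhood of $Z$ in $W$. Then $G$ has no zero on the
compact set $\partial W'\cap\{s\ge0\}$. By Sard's theorem, $G\colon W\to E$ has
regular values $y$ arbitrarily close to $0$. For small such $y$, the curve
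$W'\cap G^{-1}(y)$ has compact intersection with $\{s\ge0\}$. It meets $\{s=0\}$
exactly once, and transversally, by the choice of $U_0$. We have found a compact
one-dimensional manifold with a single boundary point, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $f_0$ from Proposition~\ref{P:aux} and put $f_s=(1-s)f_0+sf$. For $0\le s\le1$
these functions satisfy \eqref{E:f} with uniform constants. Fix $0<\beta<\alpha$ and
let $X=C^{2,\beta}(\so)$ and $Y=C^{0,\beta}(\so)$. Let $U\subset X$ be the open set of
functions whose graphs are space-like, admissible and contained in $\Om$, and define
\[
G(s,u)=(F-f_s)_{|_{\graph u}} .
\]

The map $G$ is of class $C^2$. Indeed, $F$ is a smooth function of
$(x,u,\partial u,\partial^2u)$, while $f_s$ is a $C^{2,\alpha}$ function of
$(x,u,\partial u)$ alone. The derivatives of $f_s$ up to order two, evaluated along
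$u\in U$, are locally bounded in $C^{0,\alpha}$ and depend continuously on $u$ in
$C^0$, hence by interpolation also in $C^{0,\beta}$. The operator $D_uG$ is a scalar
elliptic operator of second order on a closed manifold, with coefficients in
$C^{0,\beta}$, so it is Fredholm of index zero by Schauder theory. The hypotheses of
Lemma~\ref{L:cont} at $s=0$ are (ii) and (iii) of Proposition~\ref{P:aux}. It remains
to examine the compactness of $Z$.

Let $(s,u)\in Z$. A $C^2$ solution of an elliptic equation of class $C^{2,\alpha}$
belongs to $C^{4,\alpha}$, see \cite[Lemma~17.16]{GT}. So Propositions~\ref{P:C1}
and~\ref{P:C2} apply. With \eqref{E:v} and \eqref{E:graph} they show that the graphs
are uniformly space-like and that $u$ is bounded in $C^2$, uniformly on $Z$. Written
as
\[
H-\sqrt{\abs A^2+2f_s}=0,
\]
the equation for $-u$ is concave in the second derivatives. It is uniformly elliptic
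along these solutions, since $\abs A\le c$ and $f_s$ has a positive lower bound. For a
$C^4$ solution of a concave, uniformly elliptic equation of class $C^2$, the
Evans--Krylov theorem \cite[Theorem~17.14]{GT} turns a $C^2$ bound into an interior
$C^{2,\gamma}$ bound, for some $\gamma>0$. The Schauder estimates then bound $u$ in
$C^{4,\alpha}(\so)$, uniformly on $Z$.

Consequently every sequence in $Z$ has a subsequence converging in $[0,1]\times C^4$
to a pair $(s,u)$ with $u\in C^{4,\alpha}$. The graph $M$ of $u$ is space-like, lies
in $\bar\Om$ and solves $F=f_s$. It is admissible because $H\ge\abs A$ and $F>0$.

If $s=1$ for one such limit, the theorem is proved. Otherwise $s<1$ for all of them.
The barrier conditions and Proposition~\ref{P:aux}\,(i) then give $F_{|_{M_2}}>f_s$ on
$M_2$, and $F_{|_{M_1}}<f_s$ wherever $M_1$ is admissible. Touching hypersurfaces have
the same normal, so Lemma~\ref{L:comp} shows that $M$ touches neither $M_1$ nor $M_2$.
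Hence $(s,u)\in Z$, and $Z$ is compact. Lemma~\ref{L:cont} now provides a pair
$(1,u)\in Z$, and $\graph u$ is the required hypersurface.
\end{proof}

\end{document}
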